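\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asser}[theorem]{Assertion}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The intermediate phase of the Blume-Capel model]{The lifetime of the intermediate phase of the two-dimensional Blume-Capel model in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Blume-Capel model on $\bb Z^2$ in a small magnetic field, started from the minus phase, under the Metropolis dynamics in which spins change by one unit. At zero chemical potential we prove that, as the temperature vanishes, the system passes through the zero phase, and that the two transitions occur at explicit deterministic times $\theta_\beta$ and $2\theta_\beta$. We also examine chemical potentials of the order of the temperature. For negative values the lifetimes of the two metastable phases add exactly. For large positive values this rule fails, and we find the order of the lifetime of the zero phase.
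\end{abstract}

\maketitle

\section{Introduction}

The low-temperature dynamics of a spin system in a fixed box is well understood. The pathwise approach \cite{ns,ov}, potential theory \cite{bm,bh} and the reduction by trace processes \cite{bl} identify the critical droplets, give the mean transition times with their prefactors, and show that the motion among the wells is asymptotically Markovian.

On the infinite lattice the mechanism is different. A given spin changes phase when droplets born elsewhere have grown and merged enough to reach it. For the Ising model, the exponential order of this time was found by Dehghanpour and Schonmann \cite{ds} in dimension two, and by Cerf and Manzo \cite{cm} in higher dimensions.

The Blume-Capel model, whose spins take the values $-1$, $0$, $+1$, is the standard example with two competing metastable phases. The basic question is whether it obeys Ostwald's rule of stages, that is, whether it settles in the zero phase on its way from minus to plus. In finite volume this was first studied by Cirillo and Olivieri \cite{co}. At zero chemical potential the two wells have the same depth \cite{cn}. Landim and Lemire \cite{ll} proved that, on a fixed torus, the rescaled dynamics then converges to a Markov chain which jumps from $-1$ to $0$ and from $0$ to $+1$ at rate one. The resulting addition rule for exit times was put in a general setting in \cite{cns}, and the convergence was extended to growing tori by Landim, Lemire and Mourragui \cite{llm}.

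In infinite volume, Manzo and Olivieri \cite{mo} treated a fixed non-zero chemical potential. They found two regimes, in which the zero phase lasts either much longer or much less than the time needed to reach it. The extension of their results to zero chemical potential is posed as an open question in \cite[Section 2]{llm}. Estimates on the exponential scale cannot answer it, and neither can estimates up to constant factors, because the two transitions occur at times of the same order.

We answer this question for the dynamics of Manzo and Olivieri. Let $\beta$ be the inverse temperature. There is an explicit time $\theta_\beta$ such that the spin at the origin at time $t\theta_\beta$ converges in probability to $-1$ if $t<1$, to $0$ if $1<t<2$, and to $+1$ if $t>2$. Thus the zero phase is observed, and the Markov chain of \cite{ll} is replaced by a deterministic evolution.

We also locate the crossover between the two regimes of \cite{mo}. It takes place at chemical potential $\lambda=\ell/\beta$. For every real $\ell$ the zero phase lives for a time comparable to the lifetime of the minus phase. Let $N$ be the volume of the critical droplet. For $\ell\le0$ the ratio of the two lifetimes converges to $e^{-2(N+1)\ell/3}$, as the addition rule predicts. For $\ell\ge 0$ it is of order $e^{-(N+1/2)\ell}$, so the rule fails for large $\ell$. The reason is that, within reach of the origin, exponentially many droplets of zeros stop just short of the size needed to invade the plane. If the plus phase nucleates fast enough, it fills some of them before the minus phase has disappeared.

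The proof compares the dynamics with a two-level bootstrap percolation of Poisson squares. The role of bootstrap percolation was brought out by Bollob\'as, Griffiths, Morris, Rolla and Smith \cite{bgmrs} in an irreversible two-state model. In the regime relevant here they found its relaxation time up to a constant factor. We use the rectangles process of Aizenman and Lebowitz \cite{al}, Holroyd's variational principle \cite{h}, space-time clusters as in \cite{ds,cm}, and the description of a growing droplet in \cite{ks,bgmrs}, together with the link between polynuclear growth and increasing sequences \cite{ps}. The interaction between the two phases is controlled by Proposition \ref{two}, which shows when a large droplet of zeros costs more than it saves the plus phase.

Two limitations should be stated. As in \cite{mo}, and unlike \cite{co,ll,llm}, direct flips between $-1$ and $+1$ are excluded. They destroy the monotonicity of the dynamics, and we make no claim about that case. Also, for $\ell>0$ we determine the lifetime of the zero phase only up to an absolute constant factor.

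Section \ref{not} contains the statements. Section \ref{boot} deals with Poisson squares and does not refer to the spin system. In Section \ref{graph} we construct the dynamics and compute the nucleation rate. Sections \ref{up} and \ref{low} compare the dynamics with Poisson squares, from above and from below. The theorems are proved in Section \ref{end}.

\section{Notation and main results}
\label{not}

Fix $0<h<1$ such that $2/h$ is not an integer, and let $n_0=\lfloor 2/h\rfloor$, $N=n_0(n_0+1)+1$. Fix $\ell\in\bb R$ and let $\lambda=\ell/\beta$. The formal Hamiltonian on $\{-1,0,1\}^{\bb Z^2}$ is
\begin{equation*}
\bb H(\sigma)\;=\;\sum_{x\sim y}\big(\sigma(x)-\sigma(y)\big)^2\;-\;\lambda\sum_x\sigma(x)^2\;-\;h\sum_x\sigma(x)\;,
\end{equation*}
each bond being counted once. Each spin increases or decreases by one unit, within $\{-1,0,1\}$, at rate $\exp\{-\beta[\Delta\bb H]_+\}$, where $\Delta\bb H$ is the resulting change of energy. Denote by $\sigma_t$ this process, started from the configuration $\bf -1$.

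The moves $-1\to0$ and $0\to+1$ feel the fields $h_1=h-\lambda$ and $h_2=h+\lambda$. For $i=1,2$, let
\begin{equation*}
\eps_i=e^{-\beta(2-h_i)},\quad v_i=\sqrt{4\eps_i/3},\quad \Gamma_i=4(n_0+1)-Nh_i,\quad I_i=\frac{4(2n_0+1)}3\,e^{-\beta\Gamma_i}.
\end{equation*}
We shall see that $I_i$ is the nucleation rate per site and $v_i$ the speed of a flat interface. For $z>0$, let $g(z)$ be the unique positive number such that
\begin{equation}
\label{defg}
\int_0^1 z(1-t)\,e^{-z(t-t^2/2)}\,e^{g(z)t}\,dt\;=\;1\;,\qquad\text{and let}\quad K=\int_0^\infty g(z)\,dz\;.
\end{equation}
The constant $K$ is finite by Lemma \ref{lg}. Define
\begin{equation}
\label{theta}
p=\frac{2K}{(2-h)\beta}\;,\qquad
\theta_\beta=\Big(\frac p{4v_1^2I_1}\Big)^{1/3}
=\Big(\frac{9K\,e^{\beta(\Gamma_1+2-h_1)}}{32\,(2n_0+1)(2-h)\,\beta}\Big)^{1/3},
\end{equation}
and
\begin{equation*}
r\;=\;e^{-2(N+1)\ell/3}\;,\qquad \rho\;=\;e^{-(N+1/2)\ell}\;.
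\end{equation*}
Replacing $h_1$ by $h_2$ in \eqref{theta} turns $\theta_\beta$ into $r\theta_\beta$. At zero chemical potential, $r=1$.

\begin{theorem}
\label{mt1}
Assume that $\ell\le0$. As $\beta\to\infty$, in probability,
\begin{equation*}
\sigma_{t\theta_\beta}(0)\;\longrightarrow\;
\begin{cases}
-1&\text{if }\ 0<t<1\;,\\
0&\text{if }\ 1<t<1+r\;,\\
+1&\text{if }\ t>1+r\;.
\end{cases}
\end{equation*}
\end{theorem}

\begin{theorem}
\label{mt2}
There is a finite constant $C_0$, independent of $h$ and $\ell$, such that for every $\ell\ge0$, as $\beta\to\infty$, in probability,
\begin{equation*}
\sigma_{t\theta_\beta}(0)\;\longrightarrow\;
\begin{cases}
-1&\text{if }\ 0<t<1\;,\\
0&\text{if }\ 1<t<1+\rho/C_0\;,\\
+1&\text{if }\ t>1+\min\{r,C_0\rho\}\;.
\end{cases}
\end{equation*}
\end{theorem}

By translation invariance, the same limits hold jointly for the spins of any fixed finite set.

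\begin{remark}
\label{rm}
For every $\ell$, if the process starts from $\bf 0$, then $\sigma_{t\theta_\beta}(0)$ converges in probability to $0$ for $0<t<r$ and to $+1$ for $t>r$. Hence Theorem \ref{mt1} is an addition rule. Since $\rho/r\to0$ as $\ell\to\infty$, Theorem \ref{mt2} shows that the rule fails for large $\ell$.
\end{remark}

We write $\theta=\theta_\beta$. Distances and diameters refer to the supremum norm. An event holds with high probability (w.h.p.) if its probability tends to one as $\beta\to\infty$. Positive constants $c$, $C$ do not depend on $\beta$ and may change from line to line.

\section{Bootstrap percolation of Poisson squares}
\label{boot}

Rectangles are closed, with sides parallel to the axes. The \emph{hull} of a set is the smallest rectangle containing it. Given a finite family $\mc F$ of squares, repeatedly replace two intersecting members by their hull. The union $[\mc F]$ of the final rectangles is the smallest finite union of disjoint rectangles which contains all squares of $\mc F$.

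A rectangle is \emph{spanned} if it equals $[\mc F']$ for some $\mc F'\subset\mc F$. The projections of the squares of $\mc F'$ then cover its sides. A merger at most doubles the largest diameter. Hence, as in \cite{al}, if all squares have side at most $d$ and $[\mc F]$ contains a rectangle of diameter at least $d$, then
\begin{equation}
\label{AL}
\text{some rectangle with diameter in $[d,2d]$ is spanned.}
\end{equation}

\begin{lemma}
\label{lg}
Consider a Poisson process of intervals on $\bb R$, with intensity $z$ and independent lengths uniform on $[0,1]$. The probability $q(t)$ that they cover $[0,t]$ satisfies $e^{-g(z)(t+1)}\le q(t)\le e^{-g(z)t}$. The function $g$ is convex and strictly decreasing, $g(0+)=\infty$, and
\begin{equation}
\label{gb}
g(z)\ge e^{-z/2}\;,\qquad \int_z^\infty g\;\le\; Ce^{-z/3}\qquad\text{for all }z>0\;.
\end{equation}
\end{lemma}

\begin{proof}
Take the intervals open on the right, and let $X$ be the first uncovered point of $[0,\infty)$. Let $\varphi(t)=t-t^2/2$ and $\pi(t)=e^{-z\varphi(t\wedge1)}$. This is the probability that no interval beginning in $(0,t]$ covers $t$. Computing the probability that $t$ is uncovered gives $\pi(1)=\bb E[\pi(t-X);X\le t]$. Writing $\pi(s)=\pi(1)+\int_0^1|\pi'(u)|\mathbf 1\{u>s\}du$, we get
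\begin{equation*}
q(t)\;=\;\int_0^1|\pi'(u)|\,q(t-u)\,du\;,\quad t\ge0\;,
\end{equation*}
with $q=1$ on $[-1,0)$. By \eqref{defg}, $e^{-g(z)t}$ solves the same renewal equation. The bounds on $q$ hold on $[-1,0)$, hence everywhere. They show that $g$ is non-increasing.

Since $\int_0^1|\pi'|=1-e^{-z/2}$, \eqref{defg} gives $g(z)\ge-\log(1-e^{-z/2})$. The inequality $e^{gt}\ge1+gt$ gives $g(z)\le Cze^{-z/2}$ for $z\ge1$. Restricting the integral to $t\ge1/2$ gives $g(z)\le2\log(C/z)$ for $z\le1$. This proves \eqref{gb} and $g(0+)=\infty$.

It remains to prove convexity, which then implies strict monotonicity. The function $g$ is smooth. Let $\tau$ have as density the integrand of \eqref{defg}, let $c=-g'(z)\ge0$, and let $J=\varphi(\tau)+c\tau$. Differentiating \eqref{defg} twice,
\begin{equation*}
\bb E J=1/z\;,\qquad g''(z)\,\bb E\tau\;=\;z^{-2}-\operatorname{Var}J\;.
\end{equation*}
At $x=\varphi(t)+ct$, the ratio of the density $f_J(x)$ to $ze^{-zx}$ is $\frac{1-t}{1-t+c}e^{(g+zc)t}$, which is log-concave in $t$. So $f_J(x)>ze^{-zx}$ exactly on an interval, with endpoints $x_1$, $x_2$, and $\int(x-x_1)(x-x_2)(f_J(x)-ze^{-zx})dx\le0$. The two densities have the same mean. Therefore $\operatorname{Var}J\le z^{-2}$.
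\end{proof}

A \emph{$(\mu,L)$-family} is a Poisson family of squares whose centres have intensity $\mu/p$ and whose sides are independent and uniform on $[0,pL]$. Let
\begin{equation*}
g_{\mu,L}(y)=\frac{g(\mu Ly)}L\;,\qquad\text{so that}\quad\int_0^\infty g_{\mu,L}=\frac K{\mu L^2}\;.
\end{equation*}
Consider the squares centred in a horizontal band of height $y$. By Lemma \ref{lg}, the probability $q$ that their projections cover a given interval of length $s$ satisfies
\begin{equation}
\label{cov}
e^{-g_{\mu,L}(y)\,(s/p+L)}\;\le\;q\;\le\;e^{-g_{\mu,L}(y)\,s/p}\;.
\end{equation}

\begin{lemma}
\label{grow}
Fix $0\le y<y'\le\infty$ and let $\bar y=\min\{y',p^{-2}\}$. Let $\mc F$ consist of the squares of a $(\mu,L)$-family contained in $[-1,\bar y+1]^2$, together with $[0,y]^2$ if $y>0$. Then
\begin{equation*}
\bb P\big[\,[0,\bar y]^2\subset[\mc F]\,\big]\;\ge\;\exp\Big\{-\frac1p\Big(2\int_y^{y'}g_{\mu,L}+o(1)\Big)\Big\}\;.
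\end{equation*}
\end{lemma}

\begin{proof}
Let $y>0$ and $y_j=y+j\sqrt p$. Require, whenever $y_j<\bar y$, that the projections of the squares centred in $\bb R\times[0,y_j]$ cover $[y_j,y_{j+1}]$, and likewise with the axes exchanged. Let $(s,s')$ be the upper right corner of the rectangle of $[\mc F]$ containing $[0,y]^2$, with, say, $s\le s'$. If $s<\bar y$, almost surely one of these squares meets the rectangle and sticks out to its right, which is impossible. The bound follows from Harris' inequality and \eqref{cov}.

If $y=0$, start from $y=\sqrt p$. The square $[0,\sqrt p]^2$ lies in $[\mc F]$ if each of $O(p^{-1/2})$ segments of diameter $pL/4$ along its diagonal lies in a square. This has probability at least $(cp)^{C/\sqrt p}=e^{-o(1)/p}$.
\end{proof}

We turn to the model with two levels. Let $(\nu_1,w_1)=(1,1)$ and $(\nu_2,w_2)=(e^{2N\ell},e^\ell)$, so that $\nu_2w_2^2=r^{-3}$ and $\nu_2w_2=\rho^{-2}$. Let $\Pi_1$, $\Pi_2$ be independent Poisson processes on $\bb R^2\times\bb R_+$ with intensities $\nu_i/p$. At time $t\ge s$, a point $(x,s)\in\Pi_i$ carries the square with centre $x$ and side $pw_i(t-s)$. Given $a,b>0$, a bounded set $W$ and a finite family $\mc E$ of squares, define two families:
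\begin{itemize}
\item $\mc F_1$ consists of $\mc E$ and of the squares carried at time $a$ by the points $(x,s)\in\Pi_1$ with $x\in W$;
\item $\mc F_2$ consists of $\mc E$ and of the squares carried at time $a+b$ by the points $(x,s)\in\Pi_2$ with $x\in W$ for which $s\ge a$ or $x\in[\mc F_1]$.
\end{itemize}
Thus, before time $a$, squares of the second level are born only inside the first level.

\begin{proposition}
\label{two}
There is an absolute constant $c_0\in(0,1)$ with the following property. Assume one of the conditions
\begin{equation*}
\mathrm{(A)}\ \ \ell\le0,\ a<1,\ b=ar\;;\qquad\quad \mathrm{(B)}\ \ \ell\ge0,\ b\le c_0\rho,\ a=1-b/2\;.
\end{equation*}
Then there are $Z\ge1$ and $c>0$ such that, with $W=[-3Z,3Z]^2$, for every $k$ and all small $p$,
\begin{equation*}
\bb P\big[\,[\mc F_1]\text{ or }[\mc F_2]\text{ contains a rectangle of diameter}\ge Z\,\big]\;\le\;e^{-(2K+c)/p}\;,
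\end{equation*}
uniformly over deterministic families $\mc E$ of at most $k$ squares centred in $W$ with sides at most $kp$. If $\mc E=\varnothing$, the area of $[\mc F_1]\cup[\mc F_2]$ tends to $0$ in probability.
\end{proposition}

The proof is divided into three assertions. Let $(\mu_1,L_1)=(a,a)$, $(\mu_2,L_2)=(\nu_2b,w_2b)$ and $g_i=g_{\mu_i,L_i}$. Fix for the moment $Z\ge1$ and continuous, convex, non-increasing functions $f_i:[0,\infty)\to[0,\infty)$ with $f_i<g_i$. Let $L_*p$ bound the sides of all squares. We use small constants $\gamma'<1/2$, $\gamma\le\gamma'/20$ and $\delta<1$, chosen in this order. Let $m=\delta/(L_*p)$.

Divide the plane into \emph{tiles} of side $\delta$. A tile is \emph{$i$-dense} if it contains the positions of more than $\gamma m$ points of $\Pi_i$ born before $a+b$. A rectangle made of tiles has four \emph{strips}, namely the rows or columns of tiles adjacent to its sides, each as long as the side. A strip is \emph{$i$-passable} if its width can be covered by the projections of the squares of $\mc F_i\setminus\mc E$ centred in it, together with at most $\gamma'm$ further intervals of length $L_*p$.

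We explore the plane in two stages. Stage $i$ starts from the $i$-dense tiles together with, if $i=2$, the rectangles $S_1,S_2,\dots$ produced by stage $1$. The following moves are repeated, ties being broken by a fixed rule. If two rectangles are within distance $2\delta$, replace them by their hull. Otherwise, if some rectangle has an $i$-passable strip, add the strip to it. When no move is possible, enlarge each rectangle by $\delta$ on every side. These are the rectangles \emph{produced} by the stage.

A strip outside $W$ is not passable. So the exploration ends, all sides are at most $12Z$, and the number of possible \emph{histories} (lists of dense tiles and moves) does not depend on $p$.

\begin{asser}
\label{geo}
Each rectangle of $[\mc F_i]$ of diameter at least $\delta$ lies in a rectangle produced at stage $i$. In a tile outside the produced rectangles, $[\mc F_i]$ has area at most $(18\gamma\delta)^2$.
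\end{asser}

\begin{proof}
Let $R$ be a final rectangle before enlargement, and consider its right strip. The three tiles above the strip and the three below it are within $2\delta$ of $R$, so they are not dense. The strip is not passable and $6\gamma m+k+2\le\gamma'm$. Hence some vertical segment through the strip, prolonged by $2\delta$ at both ends, meets no square of $\mc F_i$. (The last two intervals account for squares centred in adjacent columns.) The four segments obtained in this way bound a rectangle $\hat R\supset R$, contained in the enlargement of $R$, and they extend at least $\delta$ beyond its corners. The rectangles $\hat R$ are disjoint.

Let $\mc O$ be the family of squares contained in no $\hat R$. They are disjoint from every $\hat R$, and each tile contains at most $2\gamma m$ of their centres. A rectangle with diameter in $[\delta,2\delta]$ meets at most nine tiles and needs at least $m>18\gamma m$ squares to be spanned. By \eqref{AL}, the rectangles of $[\mc O]$ have diameter less than $\delta$. If one of them met $\hat R$, it would meet a side of $\hat R$, and one of its squares would meet the corresponding segment. So $[\mc O]$ is disjoint from the $\hat R$, and $[\mc F_i]\subset[\mc O]\cup\bigcup\hat R$. Finally, the rectangles of $[\mc O]$ which meet a given tile use at most $18\gamma m$ squares, so their diameters add up to at most $18\gamma\delta$.
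\end{proof}

Let $M=14(f_1(0)+f_2(0))$. The \emph{cost} of a history is $Mn\delta+\mc K_1+\mc K_2$. Here $n$ is the number of $1$-dense tiles plus the number of $2$-dense tiles, and $\mc K_i$ is the sum of $\delta f_i(y)$ over the strips added at stage $i$, $y$ being the length of the strip.

\begin{asser}
\label{prob}
For suitable $\gamma'$, $\gamma$, $\delta$ and small $p$, each history has probability at most $e^{-\mathrm{cost}/p}$.
\end{asser}

\begin{proof}
Choose $\eta>0$ such that $f_i(y)+2\eta\le g_i(y+\eta)$ for $y\le12Z$. Cut the width of a strip of length $y$ into $\lceil m\rceil$ equal cells. Suppose that the squares of a $(\mu_i,L_i)$-family centred in the strip cover it with the help of $2\gamma'm$ further intervals. Then they cover all but $8\gamma'm$ cells. This remains true if we use all squares centred in a band of height $y+\eta$. These cover any given cell with probability at least some $c(\eta)>0$. By Harris' inequality, \eqref{cov} and a sum over the set of exceptional cells, the probability is at most
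\begin{equation*}
\sum_{j\le8\gamma'm}\binom{\lceil m\rceil}{j}\,c(\eta)^{-j}\,e^{-\delta g_i(y+\eta)/p}\;\le\;e^{-\delta(f_i(y)+\eta)/p}
\end{equation*}
if $\gamma'$ is small. This bounds the probability that the strip is $1$-passable.

Condition now on $\Pi_1$. A strip added at stage $2$ lies outside the $S_j$. By Assertion \ref{geo}, the number of its squares born before time $a$ is Poisson with mean at most $C\gamma^2m$, where $C$ does not depend on $\gamma$, $\delta$. It exceeds $\gamma'm$ with probability at most $(eC\gamma^2/\gamma')^{\gamma'm}\le e^{-\delta(f_2(0)+1)/p}$ if $\gamma$ is small. The other squares come from a $(\mu_2,L_2)$-family. So, at both stages, a strip is passable with probability at most $e^{-\delta f_i(y)/p}$.

A tile is dense with probability at most $(C\delta/\gamma)^{\gamma m}\le e^{-M\delta/p}$ if $\delta$ is small. An added strip lies outside all current rectangles. Hence the dense tiles and the strips of one stage do not overlap, and the bounds multiply.
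\end{proof}

Following \cite{h}, let $V_i(x,y)$ be the infimum of $\int f_i(y')dx'+f_i(x')dy'$ over the up-right staircase paths from $(0,0)$ to $[x,\infty)\times[y,\infty)$. For a rectangle $R$ with sides $x$, $y$, write $V_i(R)=V_i(x,y)$.

\begin{asser}
\label{pot}
The function $V_i$ is symmetric, non-decreasing and subadditive. Moreover $V_i(x+s,y)\le V_i(x,y)+sf_i(y)$, and
\begin{equation*}
2\int_0^{(x+y)/2}f_i\;\le\;V_i(x,y)\;\le\;f_i(0)\,(x+y)\;.
\end{equation*}
\end{asser}

\begin{proof}
All claims except the lower bound follow by concatenating paths, since $f_i$ is non-increasing. Let $U$ be the symmetric function equal to $2\int_0^yf_i+(x-y)f_i(y)$ for $x\ge y$. In that region $\partial_xU=f_i(y)$ and, by convexity, $\partial_yU=f_i(y)+(x-y)f_i'(y)\le f_i(x)$. So a path ending at $(x,y)$ costs at least $U(x,y)\ge2\int_0^{(x+y)/2}f_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
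W.h.p. no tile is dense, and $\gamma$ can be taken arbitrarily small. So the claim on the area follows from Assertion \ref{geo}.

On the event of the main claim, stage $2$ produces a rectangle $R$ of diameter at least $Z$. Follow the sum of $V_i$ over the current rectangles. A dense tile contributes at most $2\delta f_i(0)$. A merger or an enlargement adds at most $4\delta f_i(0)$, and a strip at most $\delta f_i(y)$. There are at most $n$ mergers and $2n$ enlargements. Therefore
\begin{equation*}
\sum_jV_1(S_j)\le\mc K_1+14n\delta f_1(0)\;,\qquad V_2(R)\le\sum_jV_2(S_j)+\mc K_2+14n\delta f_2(0)\;,
\end{equation*}
and
\begin{equation}
\label{cost}
\mathrm{cost}\;\ge\;\sum_jV_1(S_j)\;+\;\Big[\,2\int_0^{Z/2}f_2\;-\;\sum_jV_2(S_j)\Big]_+\;.
\end{equation}
By Assertion \ref{prob}, it remains to choose $f_1$, $f_2$, $Z$ so that the right-hand side is at least a constant larger than $2K$. In both cases we take $f_1(y)=g(a^2y+\eta_0)/a$ with $\eta_0>0$ small.

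\smallskip\noindent\emph{Case} (A). Here $\mu_2L_2^2=\mu_1L_1^2=a^3$, and $\varkappa=L_2/L_1=e^{-(2N-1)\ell/3}\ge1$. Hence $g_2(y)=g_1(y/\varkappa)/\varkappa$. Take $f_2(y)=f_1(y/\varkappa)/\varkappa$. Then
\begin{equation*}
V_2(x,y)\;=\;V_1(x/\varkappa,y/\varkappa)\;\le\;V_1(x,y)\;.
\end{equation*}
By \eqref{cost}, the cost is at least $2\int_0^{Z/2}f_2$. This tends to $2K/a^3>2K$ as $\eta_0\to0$ and $Z\to\infty$.

\smallskip\noindent\emph{Case} (B). Choose $\eta_0$ with $\int_0^{\eta_0}g\le Kb/8$. We may assume that $\sum_jV_1(S_j)<2K(1+b/4)$. Let $s$ be the sum of the semi-perimeters of the $S_j$. By Assertion \ref{pot} and the concavity of $x\mapsto\int_0^xf_1$, we have $2\int_0^{s/2}f_1\le\sum_jV_1(S_j)$. Thus
\begin{equation*}
\int_{\eta_0}^{\eta_0+a^2s/2}g\;\le\;a^3K(1+b/4)\;\le\;K(1-b/4)\;,
\end{equation*}
and $\int_{s/8}^\infty g\ge Kb/8$. By \eqref{gb}, $s\le y_0:=C_1\log(2/b)$ for an absolute constant $C_1\ge2$.

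Take $f_2(y)=g_2(2y_0)[1-y/(2y_0)]_+$ and $Z=4y_0$. Then $2\int_0^{Z/2}f_2=2y_0g_2(2y_0)$, while $\sum_jV_2(S_j)\le y_0g_2(2y_0)$. Note that $y_0\ge1$ and $\mu_2L_2=(b/\rho)^2\le c_0^2$. If $C_1c_0^2\le1/2$, then \eqref{cost} and \eqref{gb} give
\begin{equation*}
\mathrm{cost}\;\ge\;g_2(2y_0)\;\ge\;\frac{e^{-c_0^2y_0}}{e^\ell b}\;\ge\;\frac{e^{-\ell}}{2\sqrt b}\;\ge\;\frac1{2\sqrt{c_0}}\;.
\end{equation*}
This exceeds $2K$ if $c_0$ is small.
\end{proof}

\section{The graphical construction and the nucleation rate}
\label{graph}

From now on we use the heights $\phi=\sigma+1\in\{0,1,2\}$. Let $\Delta\phi(x)=\sum_{y\sim x}[\phi(y)-\phi(x)]$ and $D(\phi)=\sum_{x\sim y}(\phi(x)-\phi(y))^2$. Changing $\phi(x)$ by $\pm1$ changes $D$ by $4\mp2\Delta\phi(x)$.

Attach to each site and each \emph{level} $i=1,2$ two independent rate-one Poisson processes on $\bb R$, the \emph{up-rings} and the \emph{down-rings}. Each ring has an independent mark $U$, uniform on $[0,1]$. An up-ring of level $i$ proposes the move $i-1\to i$, and a down-ring the move $i\to i-1$. If the site has the required height, the move is accepted when $U\le e^{-\beta\Delta\bb H}$. This construction preserves the order of configurations.

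An up-ring is \emph{rare} if $U\le\eps_i$, and \emph{very rare} if $U\le\eps_ie^{-2\beta}$. A down-ring is \emph{rare} if $U\le e^{-\beta h_i}$, and \emph{very rare} if $U\le e^{-\beta(2+h_i)}$. Thus:
\begin{itemize}
\item An up-ring is accepted if $\Delta\phi\ge2$. If $\Delta\phi=1$, it is accepted exactly when it is rare. If $\Delta\phi\le0$, it has to be very rare.
\item A down-ring is accepted if $\Delta\phi\le-3$. If $\Delta\phi=-2$, it is accepted exactly when it is rare. If $\Delta\phi\ge-1$, it has to be very rare.
\end{itemize}
Once a level $i$ is fixed, a site is \emph{occupied} if its height is at least $i$, and \emph{vacant} otherwise.

Let $\eps=e^{-\beta(2-h)}$, which is comparable to $\eps_1$ and $\eps_2$. Since $n_0h<2$, we can fix $\alpha$ with $(n_0-1)h<\alpha<2-h$. Let $T_0=e^{\beta\alpha}$. As $4(n_0+1)-Nh>6-h$, for large $\beta$,
\begin{equation}
\label{scales}
\eps T_0\le e^{-c\beta}\;,\qquad \eps\theta\ge e^{\beta/2}\;.
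\end{equation}

\subsection*{Nucleation}
Let $B$ be a lattice square of fixed side $R$. The \emph{$B$-process of level $i$} uses the rings of levels $\ge i$ in $B$. Its heights are at least $i-1$, and are frozen at $i-1$ outside $B$. The \emph{two-state $B$-process} uses only the rings of level $i$. Denote by $\varnothing$ the configuration with no occupied site, and set $\bb H(\varnothing)=0$. Let $\mc N$ be the set of configurations containing an occupied square of side $n_0+1$.

We use three standard facts on a finite Metropolis chain with reversible measure $\mu$; see \cite{bh} and \cite[Section 3]{ll}. The capacity $\operatorname{cap}(\zeta,A)$ is comparable to the $\mu$-measure of the highest configuration on an optimal path from $\zeta$ to $A$, with constants depending only on the graph. The mean time spent at $\zeta$ before hitting $A$ is at most $\mu(\zeta)/\operatorname{cap}(\zeta,A)$. From $\zeta$, the probability to hit $A$ before $A'$ is at most $\operatorname{cap}(\zeta,A)/\operatorname{cap}(\zeta,A')$.

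\begin{asser}
\label{rec}
From any configuration, either process hits $\{\varnothing\}\cup\mc N$ before time $T_0/4$ with probability at least $1-\exp\{-e^{c\beta}\}$. The two-state process empties or fills $B$ in mean time at most $C/\eps$.
\end{asser}

\begin{proof}
Let $\zeta\notin\{\varnothing\}\cup\mc N$. If a vacant site of $B$ has two occupied neighbours, filling it lowers the energy. Otherwise the occupied components are rectangles, and one of them has, say, width at most $n_0$. Take its sites of maximal height, and lower from left to right those in their top row. Each has $\Delta\phi\le-2$ when it is lowered, and the last has $\Delta\phi\le-3$. So the energy rises by at most $(n_0-1)\max_jh_j$ and ends below $\bb H(\zeta)$. Iterating, we reach $\{\varnothing\}\cup\mc N$. The mean hitting time is therefore at most $Ce^{\beta(n_0-1)h}$, and the first claim follows from the Markov property.

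For the second claim, a rectangle other than $B$ whose sides exceed $n_0$ can be extended by a row. This raises the energy by at most $2-h_i$ and ends below the initial energy.
\end{proof}

The \emph{rate} of a set of excursions from $\varnothing$ is its probability times the holding rate at $\varnothing$. The next lemma is a version of the computation in \cite{bm} and \cite[Section 4]{ll}.

\begin{lemma}
\label{rate}
{\rm(a)} The excursions of the two-state process which last at least $T_0$ have rate at most $(1+o(1))R^2I_i$.

{\rm(b)} Those which fill $B$ within time $\beta/\eps$ have rate at least $(1-o(1))(R-2n_0-4)_+^2I_i$.

{\rm(c)} The excursions of the $B$-process of level $1$ which last at least $T_0$, and in which height $2$ appears within time $T_0$, have rate at most $e^{-c\beta}I_1$.
\end{lemma}

\begin{proof}
By Assertion \ref{rec}, we may consider only excursions which reach $N$ occupied sites. Cut them at the first jump $\zeta\to\xi$ from $N-1$ to $N$ occupied sites. By reversibility, the rate is a sum over $(\zeta,\xi)$ of products of three factors. The first is $e^{-\beta\max\{\bb H(\zeta),\bb H(\xi)\}}$. The second is the probability, from $\zeta$, of the time-reversed first part. The third is the probability, from $\xi$, of the second part.

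A set meeting $j$ rows and $j'$ columns has perimeter at least $2(j+j')$. Hence a set of $n$ sites has perimeter at least $4\sqrt n$. Moreover, a set of $N-1$ sites has perimeter at least $4n_0+4$ unless it is an $n_0\times(n_0+1)$ rectangle. Now $D(\zeta)$ is at least the sum of the perimeters of the level sets of $\zeta$, and $4\sqrt n-h_2n\ge2$ for $1\le n<N$. So $\max\{\bb H(\zeta),\bb H(\xi)\}\ge\Gamma_i+h_i$, except when $\zeta$ is such a rectangle at height $i$ and $\xi$ has one site attached to it. In that case the maximum is $\Gamma_i$. Only these pairs matter.

With probability $1-O(\eps T_0)$ there is no rare up-ring in $B$ during a time $T_0$. In that case the occupied set stays in its hull and no new height appears. By Assertion \ref{rec}, with probability at least $1-e^{-c\beta}$ the process started from $\zeta$ hits $\varnothing$ within time $T_0/4$, without reaching $N$ sites or a new height. From $\xi$, a new height appears within time $T_0$ with probability $O(\eps T_0)$. This proves (c).

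If the extra site of $\xi$ is on a short side, the hull has width $n_0$, and w.h.p. the process hits $\varnothing$ within time $T_0/4$. Suppose that it is on a long side. The first jump fills a neighbour of it with probability $1/2+o(1)$ if it is at an end of the side, and $2/3+o(1)$ otherwise. W.h.p. the row is then completed, in a time of order one. With the complementary probability, up to $o(1)$, the process returns to $\zeta$.

The square of side $n_0+1$ has energy $\Gamma_i-n_0h_i$. Every path from it to $\varnothing$ reaches $\Gamma_i$, whereas $B$ can be filled without exceeding $\Gamma_i-n_0h_i+2-h_i\le\Gamma_i-c$. So w.h.p. $B$ is filled before it is emptied, and within time $\beta/(2\eps)$. Counting two orientations and two long sides, the total weight per site is $4[1+\frac23(n_0-1)]=\frac43(2n_0+1)$. This proves (a) and (b).
\end{proof}

\subsection*{Typical behaviour of the rings}
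Fix $t_*>0$ and $0<\delta<1/10$. We only consider times up to $t_*\theta$, and we freeze the heights outside $\Lambda=[-\beta\theta,\beta\theta]^2$ at $0$. Influence travels at bounded speed, so w.h.p. this does not affect the evolution in $\frac12\Lambda$.

A rare up-ring is \emph{isolated} if no other rare ring, of any kind, lies within space-time distance $\beta^{20}$. An isolated ring of level $i$ at $(z,s)$ is \emph{successful} if, in $(s,s+\beta^2]$, an up-ring of level $i$ occurs at a horizontal neighbour of $z$ before any down-ring of level $i$ at $z$. Given the rare rings, these events are independent, with a common probability $2/3+o(1)$. Declare the other rare up-rings successful by independent coins with the same probability.

Displace each successful ring along its row by an independent uniform variable in $[-1/2,1/2]$. For each level and row we get an independent planar Poisson process of intensity $(2/3+o(1))\eps_i$. A \emph{ladder of slope $c$} is a sequence of such points $(x_j,t_j)$, of the same level and in successive rows going upwards, with $|x_{j+1}-x_j|\le c(t_{j+1}-t_j)$. The same definitions are made for the other three directions. Let $u=\beta^3/v_i$.

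\begin{lemma}
\label{good}
There is a constant $k$ such that w.h.p. the following hold in $2\Lambda\times[-\theta,2t_*\theta]$, for both levels and all directions. Boxes are space-time boxes with sides at least one.
\begin{itemize}
\item[(G1)] Every clock rings in each interval of length $\beta^2$. From any instant, waiting in turn for up-rings of level $i$ at $n$ consecutive sites of a row takes a time between $(1-\delta)n-\beta^2$ and $(1+\delta)n+\beta^2$.
\item[(G2)] A box contains at most $k$ rare down-rings if its volume is at most $\beta^{30}$, at most $k$ rare up-rings if its volume is at most $\beta T_0$, and at most $k$ very rare up-rings if its volume is at most $\beta^{12}\eps^{-3/2}$.
\item[(G3)] A box of volume at most $\beta^{12}/\eps$ contains at most $\beta^{13}$ rare up-rings, at most $k$ of which are not isolated. A box of volume $\beta^2/\eps$ lying in one row contains an isolated successful ring of level $i$.
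\item[(G4)] A ladder of slope $1+2\delta$ and duration $t\le u$ has at most $(1+2\delta)v_it+\beta^2$ points. For $x_0\in\bb Z$ and $t_0\in u\bb Z$, the diamond $|x-x_0|\le(1-3\delta)\min\{t-t_0,t_0+u-t\}$ contains a ladder of slope $1-3\delta$ with $\lceil(1-3\delta)\beta^3\rceil$ points, starting in any prescribed row.
\end{itemize}
\end{lemma}

\begin{proof}
After rounding to integer coordinates there are $e^{O(\beta)}$ conditions. Each of those in (G1) fails with probability at most $e^{-c\beta^2}$. The same is true of the bound $\beta^{13}$, and of the requirement that a row box of volume $\beta^2/\eps$ contain more than $k$ successful rings.

A Poisson variable, or a sum of independent indicators, with mean at most $e^{-c\beta}$ exceeds $k$ with probability at most $e^{-ck\beta}$. This gives (G2). For (G3), divide space-time into cubes of side $\beta^{20}$. W.h.p. each contains a bounded number of rare up-rings. A cube contains a non-isolated one with probability at most $\beta^C\eps e^{-\beta h}$. These events split into boundedly many independent classes, so the same argument applies.

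For (G4), fix a starting row, numbered $1$, and a parallelogram whose sides move at speeds $\pm c$. Let $Y_t(x)$ be the largest length of a ladder in the parallelogram which starts in row $1$ and lies in the backward cone of $(x,t)$. A point at $(x,t)$ affects $Y$ only if it is in row $Y_{t-}(x)+1$. This choice of row is predictable, so the points which matter form one Poisson process of the same intensity. Then $Y$ is the length of a longest chain of that process for the cone order.

Let $\mc L_A$ be the length of the longest increasing chain in a Poisson sample of mean size $A$ in a square. Then $\mc L_A/\sqrt A\to2$ in probability \cite{ls,vk}. By the concentration inequality of \cite[Section 7.1]{t}, for each $\eta>0$ and large $A$, $\bb P[\,|\mc L_A-2\sqrt A|>\eta\sqrt A\,]\le e^{-c(\eta)\sqrt A}$. A diamond of duration $t$ has area $ct^2/2$, so that $2\sqrt A=(1+o(1))\sqrt c\,v_it$. Other parallelograms of this duration are smaller. Applying the estimate with $t\ge\beta^2/(2v_i)$ proves (G4).
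\end{proof}

We call the event of Lemma \ref{good} the \emph{good event}. When the dynamics is compared with Section \ref{boot}, time is measured in units of $\theta$ and space in \emph{macroscopic} units of $2v_1\theta/p$ lattice spacings. In these units $I_i$ becomes $\nu_i/p$ and $2v_i$ becomes $pw_i$. Since $\eps^{-1/2}=e^{K/p}$, the side of $\Lambda$ becomes $e^{(K+o(1))/p}$.

\section{An upper bound on the growth of droplets}
\label{up}

Fix a level $i$ and let $\chi=[\phi-i+1]_+$. At sites of height at least $i-1$ we have $\Delta\phi\le\Delta\chi$. Two occupied space-time points are connected if they are joined, within the occupied set, by time segments and nearest-neighbour jumps. A \emph{cluster at time $t$} is a connected component of the occupied points with time at most $t$.

A cluster is born at its earliest point, which is a very rare up-ring. An occupied point $(x,t)$ is \emph{young} if its cluster at time $t$ was born after $t-T_0$, and \emph{old} otherwise. There is a \emph{nucleation} at $(x,t)$ if a cluster born at $(x,t-T_0)$ still has an occupied site at time $t$.

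\begin{asser}
\label{small}
On the good event, a cluster at time $t$ born in $[t-T_0,t]$ has spatial diameter at most $R_0=6k$.
\end{asser}

\begin{proof}
Otherwise, consider the first of its subclusters with diameter larger than $6k$. Its diameter is at most $12k+2$, so it involves at most $k$ rare up-rings by (G2). Let $M_s(x)$ be the maximum of $\chi$ over its points at $x$ up to time $s$, or $0$ if there are none. When $M$ increases at $x$, we have $\Delta M(x)\ge\Delta\chi(x)\ge\Delta\phi(x)$. So $D(M)$ does not increase unless the ring is rare, and then it increases by at most $12$. The final support of $M$ is connected and has perimeter at most $12k$, a contradiction.
\end{proof}

\begin{lemma}
\label{speed}
On the good event, let $\mc C$ be a cluster at time $t$, let $(z,s)\in\mc C$ be old, and let $e$ be a unit coordinate vector of either sign. Then some subcluster of $\mc C$ has a nucleation $(x,s')$ with
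\begin{equation*}
(z-x)\cdot e\;\le\;(1+4\delta)\,v_i\,(t-s')+C\beta^3\;.
\end{equation*}
\end{lemma}

Take $e$ pointing upwards. Let $\psi$ be equal to $\chi$ at the old points of $\mc C$, and to $0$ elsewhere. It changes by accepted rings, by nucleations, and by \emph{absorptions}, in which a newly occupied site joins young clusters to an old one. When $\psi$ changes by a ring without absorption, $\Delta\psi=\Delta\chi\ge\Delta\phi$ at the site concerned.

An \emph{accident} is an absorption, or an increase of $\psi$ by a ring which is very rare, or rare and not isolated. At an accident, $\psi$ increases only within distance $R_0+2$ of one site of its previous support.

Fix $t_0$. Assume that $\psi_{t_0}$ vanishes on the rows $j\ge0$, and that the subclusters which nucleate during $[t_0,t_0+u]$ are below row $0$ when they do. We bound $\psi$ during this interval, up to time $t$, by an interface $Y$.

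A site $(x,j)$ is \emph{excited} if there was a rare up-ring, of either level, at $(x,j)$ or $(x,j-1)$ in the last $\beta^2$ units of time. It is \emph{pending} if it had an isolated unsuccessful ring of level $i$, and no down-ring of level $i$ since. By (G1), pending sites are excited. Start from $Y\equiv0$ at time $t_0$. For a column $x$ meeting $\Lambda$, raise $Y(x)$ to a value $j>Y(x)$ in the following cases.
\begin{itemize}
\item[(Y1)] At an up-ring of level $i$ at $(x,j)$, if $\max Y(x\pm1)\ge j$.
\item[(Y2)] At once, if $(x,j)$ is excited and $\max Y(x\pm1)\ge j$.
\item[(Y3)] At once, if $\min Y(x\pm1)=j$.
\item[(Y4)] At an isolated successful ring of level $i$ at $(x,j)$, if $Y(x)=j-1$.
\item[(Y5)] At an accident, to the least value for which \eqref{inv} holds at the sites where $\psi$ has just increased.
\end{itemize}

\begin{asser}
\label{dom}
At all times of the interval,
\begin{equation}
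\label{inv}
\psi(x,j)\;\le\;[\,Y(x)-j+1\,]_+\;,
\end{equation}
except that $\psi(x,Y(x)+1)$ may equal $1$ if this site is pending.
\end{asser}

\begin{proof}
We argue by induction over the events. Accidents and nucleations preserve the claim.

Consider an exceptional occupied site $z=(x,j)$, $j=Y(x)+1$. By (Y2), $Y(x\pm1)<j$. By isolation, its horizontal neighbours are not pending. So they are vacant, as is the site above, and the site below has $\psi\le1$. Hence $\Delta\psi(z)\le-3$. The site cannot rise without an accident, and the down-ring which ends its pending state vacates it.

Suppose that $\psi$ goes from $0$ to $1$ at $z=(x,j)$, $j>Y(x)$, without accident. If $\max Y(x\pm1)\ge j$, then (Y1) applies. Otherwise the horizontal neighbours are vacant, because the present ring would make the ring of a pending neighbour successful. The site above is vacant, and the site below has $\psi\le1$. So the site below is occupied, and the ring is rare, hence isolated. The site below is then not pending, and $j=Y(x)+1$. Either (Y4) applies or $z$ becomes pending.

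Suppose finally that $\psi$ goes from $1$ to $2$ at $z=(x,j)$, $j=Y(x)$, without accident. The site below contributes at most $1$ to $\Delta\psi(z)$. A horizontal neighbour contributes at most $1$, and does so only if its column has $Y\ge j+1$. If the site $z'$ above $z$ were occupied, it would be pending and $Y(x\pm1)\le j$. Then $\Delta\psi(z)\le1$ and the ring would be rare, contrary to isolation. So $z'$ is vacant, and $\Delta\psi(z)$ is at most the number of adjacent columns with $Y\ge j+1$. By (Y3), this number is at most one. Hence it equals one and the ring is rare. Now $z'$ is excited, and (Y2) raises $Y(x)$.
\end{proof}

\begin{asser}
\label{height}
During the interval, $Y$ stays below $n=\lceil(1+3\delta)\beta^3\rceil$.
\end{asser}

\begin{proof}
Each raise invokes the current value of $Y$ in some column. This is a neighbouring column for (Y1)--(Y3), the same column for (Y4), and the column of the nearby site of the previous support for (Y5). If that value is not $0$, the raise which produced it is the \emph{parent}.

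Suppose that $Y$ reaches $n$. Consider the first raise which does so and its line of ancestors, read forward in time. Along the line, the value does not increase at (Y1)--(Y3). It increases by $1$ at (Y4), and by at most $R_0+4$ at (Y5).

Consider first the final portion of the line which stays within horizontal distance $3u$ of its end. By (G3), it has at most $2\beta^{13}$ raises of types (Y2) and (Y4). Distinct absorptions correspond to distinct births, which are very rare rings within distance $2R_0+2$ and time $T_0$ of the raise. So, by (G2) and (G3), there are at most $3k$ raises of type (Y5). Consequently there are at most $C\beta^{13}$ steps at which the value decreases. A raise of type (Y3) is never the parent of one of types (Y1)--(Y3), since both adjacent columns are already as high. So there are at most $C\beta^{13}$ of these.

The remaining raises have type (Y1) and keep the value unchanged. They form at most $C\beta^{13}$ runs along rows. Each run is monotone, because a column is raised to a given value only once. By (G1), two raises separated by a time $\Delta t$ are at horizontal distance at most
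\begin{equation}
\label{cone}
\Delta t/(1-\delta)+C\beta^{15}\;.
\end{equation}
In particular, the portion considered is the whole line.

Cut the line at its raises of type (Y5), into at most $3k+1$ pieces. In each piece, the successive record values are reached at isolated successful rings in successive rows. By isolation and \eqref{cone}, consecutive ones are separated by a time at least $\beta^{20}/2$. By \eqref{cone} again, they form a ladder of slope $1+2\delta$. Hence (G4) gives $n\le(1+2\delta)v_iu+C\beta^2$, which is false for large $\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{speed}]
Divide time into intervals of length $u$. For each interval, take as row $0$ the first row above both the initial support of $\psi$ and the subclusters nucleating during the interval. By Assertions \ref{dom} and \ref{height}, the support does not go above row $n$. Iterate, using Assertion \ref{small} and $n+1\le(1+4\delta)v_iu$.
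\end{proof}

\begin{proposition}
\label{upper}
Let $a,b>0$, $0<t_1<a$ and $0<t_2<a+b$. There are a constant $k'$ and a coupling of the dynamics with $(\Pi_1,\Pi_2)$ and with a random family $\mc E$ of squares of side $k'p$ centred on $p\bb Z^2$, such that w.h.p. the following hold in macroscopic units. Each unit square contains at most $k'$ centres of $\mc E$. Each site which is old at level $i$ at a time $s\le t_i\theta$ lies, with its lattice cell, in the set $[\mc F_i]$ built with $W=2\Lambda$.
\end{proposition}

\begin{proof}
Increasing $t_1$ if necessary, choose $\kappa>1$ and $\eta>0$ with $\kappa t_1=a-2\eta$ and $\kappa t_2+5\eta\le a+b$. Take $1+4\delta<\kappa$, and $R$ with $(1+2R_0/R)^2<\kappa$.

\smallskip\noindent\emph{Step 1: the nucleations.} Tile $\bb Z^2$ by squares of side $R$, and enlarge each by $R_0$ to get squares $B$. A \emph{block} is a set $B\times[jT_0,(j+2)T_0]$. Start its $B$-processes from $\varnothing$ at time $jT_0$. The block is \emph{$i$-active} if the two-state process of level $i$ begins, before $(j+1)T_0$, an excursion lasting at least $T_0$. It is \emph{anomalous} if the $B$-process of level $1$ begins, before $(j+1)T_0$, an excursion as in Lemma \ref{rate}(c).

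Consider a nucleating cluster born in a given tile during $[jT_0,(j+1)T_0)$. It stays in $B$ until it nucleates, and its neighbours are vacant. By monotonicity it lies below the $B$-process, which is therefore non-empty for a time $T_0$. During an excursion, the $B$-process agrees with the two-state process until a new height appears. So the block is active or anomalous.

Divide space-time into cells of side $nR$ and duration $nT_0$, where $n=\lceil e^{\beta/10}\rceil$. By \eqref{scales}, their macroscopic dimensions are exponentially small. The events that a cell contains an $i$-active block are independent over cells and levels. By Lemma \ref{rate}(a), they are dominated by the events that the cell contains a point of a Poisson process of intensity $\kappa I_i$. Send real time $s$ to $\kappa s/\theta$ for $i=1$ and to $\kappa s/\theta+3\eta$ for $i=2$, and add independent points before time $3\eta$ for $i=2$. This defines $\Pi_1$ and $\Pi_2$.

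Call a block exceptional if it is anomalous, or active and contained in no cell. By Lemma \ref{rate}, the mean number of exceptional blocks above a macroscopic unit square is at most $e^{-c\beta}$. The blocks split into boundedly many independent classes. So w.h.p. this number is bounded by a constant throughout $2\Lambda$. For each exceptional block, put in $\mc E$ a square of side $k'p$ centred at the nearest point of $p\bb Z^2$, with $k'$ large.

\smallskip\noindent\emph{Step 2: the old sites.} Suppose that, for each nucleation $(x,s)$ of level $i$ with $s\le t_i\theta$, some square of $\mc F_i$ contains the ball with centre $x$ and radius
\begin{equation}
\label{ball}
\kappa v_i(t_i\theta-s)+\eta v_i\theta
\end{equation}
in lattice units. If all nucleations of a cluster lie in one rectangle of $[\mc F_i]$, Lemma \ref{speed} shows that its old sites lie in that rectangle, at distance at least $\eta v_i\theta/2$ from the boundary. When two old clusters merge they have old sites within distance $2$, so their rectangles coincide. By induction in time, all sites which are old before $t_i\theta$ lie in $[\mc F_i]$ with this margin.

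The supposition holds for $i=1$, by Step 1 and because $a=\kappa t_1+2\eta$. Consider a nucleation $(x,s)$ of level $2$ whose block is not exceptional, and the point of $\Pi_2$ in its cell. If $s>t_1\theta$, this point is born after time $a$. If $s\le t_1\theta$, the nucleating cluster lies in an old cluster of level $1$, and the margin places the point in $[\mc F_1]$. In both cases its square belongs to $\mc F_2$. It contains the ball \eqref{ball} because $a+b\ge\kappa t_2+5\eta$.
\end{proof}

\section{A lower bound on the growth of droplets}
\label{low}

We work on the good event and away from the boundary of $\Lambda$. Let $R_1=8k$, $Q_x=x+[-R_1,R_1]^2$ and $Q_x^+=x+[-R_1-1,R_1+1]^2$. Define the configurations $\omega^1_x=\mathbf 1_{Q_x}$ and $\omega^2_x=\mathbf 1_{Q_x}+\mathbf 1_{Q_x^+}$. A site $x$ is \emph{$i$-solid} from the first time at which $\phi\ge\omega^i_x$ onwards. A subset of the plane is solid if all sites within lattice distance one of it are solid.

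\begin{asser}
\label{pers}
Suppose that $x$ is $i$-solid at time $t$, and that $Q_x^+$ has no rare down-ring during $[t-\beta^3,t]$. Then $\phi_t\ge\omega^i_x$. If $i=1$, then moreover $\phi(x)\ge1$ until the next very rare down-ring of level $1$ in $Q_x$.
\end{asser}

\begin{proof}
Write $\omega=\omega^i_x$. When $x$ becomes solid, start a process $\zeta$ from $\omega$. It uses the same rings, but accepts an up-ring only at a site where $\Delta\zeta\ge2$ and $\zeta<\omega$. Then $\zeta\le\phi$. Since $\Delta\omega\ge-2$, the process $\zeta$ leaves $\omega$ only at a rare down-ring. It is enough to show that it then returns within time $\beta^3$.

Until $8k$ down-moves have occurred, each level set of $\zeta$ contains a full row and a full column of the corresponding square, so $D(\zeta)\ge D(\omega)$. Up-moves do not increase $D$. A down-move increases it by at most $12$ if the ring is rare, and decreases it by at least $2$ otherwise. By (G2), at most $7k$ down-moves occur within time $\beta^3$, hence at most $14k$ moves.

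If $\zeta\ne\omega$, take the lowest level whose square is incomplete. Some missing site has two neighbours in that level set, so an up-move is available. By (G1), $\zeta$ moves in every interval of length $\beta^2$ until it returns to $\omega$. This proves the first claim.

If $i=1$ and there is no very rare ring, a site is vacated only when it has a vacant neighbour. So $7k$ down-moves cannot reach the centre of $Q_x$.
\end{proof}

Call $(x,t)$ \emph{quiet} if no rare down-ring occurs within distance $\beta$ of $x$ during $[t-\beta^3,t]$. Every set is \emph{ready} for level $1$, and a set is ready for level $2$ if it is $1$-solid. Fix a level $i$. In a ready set, Assertion \ref{pers} gives the following rules, where $e$, $e'$ are orthogonal unit vectors.
\begin{itemize}
\item[(S1)] If $x-e$ and $x-e'$ are solid, then $x$ is solid after any up-ring of level $i$ at $x+R_1(e+e')$ occurring at a time $t$ with $(x,t)$ quiet.
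\item[(S2)] If $x-e$ is solid, then $x$ is solid at most $\beta^3$ after any isolated ring of level $i$ at $x+R_1e$ which is successful for the direction $e$.
\end{itemize}
Indeed, in (S1) only the corner of $Q_x$ can be missing. In (S2) only one row can be missing. Success puts two adjacent sites in it. By isolation, no rare down-ring can remove them, and (G1) completes the row.

By (G1) and (G2), rule (S1) takes effect within time $\beta^4$. Two intersecting rectangles contain a full row and a full column of their hull. Therefore:
\begin{itemize}
\item[(S3)] If two intersecting rectangles are solid and their hull has diameter $d$, then the hull is solid at most $Cd\beta^4$ later.
\end{itemize}

\begin{lemma}
\label{slow}
If $x$ is solid at time $s$, then the square with centre $x$ and half-side $(1-4\delta)v_i(t-s)-o(v_i\theta)$ is solid at time $t$, provided its neighbourhood of lattice radius $2$ is ready at time $s$. The error term is deterministic.
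\end{lemma}

\begin{proof}
By (G3), (S2) and (S1), a solid rectangle gains a row along a side of length $n\le3u$ within time $\beta^2/(n\eps)+Cn\beta^4$. So the square of half-side $u$ around $x$ is solid after a time $\beta^{11}/\eps=o(\theta)$.

Take $x$ as the origin, and consider from then on the successive diamonds of (G4) with $x_0=0$. In each one take the ladder given by (G4), starting in the first unused row among $R_1+1,R_1+2,\dots$ Discard it if it contains a non-isolated ring. By (G3), at most $k$ among any $\beta$ consecutive diamonds are discarded. The retained ladders form a single ladder of isolated successful rings $(x_j,R_1+j,t_j)$, where now $x_j$ is the undisplaced position. Thus $|x_j|\le u$ and $|x_{j+1}-x_j|\le(1-3\delta)(t_{j+1}-t_j)+1$. By isolation, $t_{j+1}-t_j\ge\beta^{20}$.

We claim that each site $(y,j)$, $|y|\le u$, is solid at time $t_j+(1+2\delta)|y-x_j|+3\beta^6$. By the claim for $j-1$ and the preceding inequalities, $(y,j-1)$ is solid at time $t_j+(1+2\delta)|y-x_j|$. This also holds for $j=1$. By (S2), $(x_j,j)$ is solid at time $t_j+\beta^3$.

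Cut row $j$, on each side of $x_j$, into stretches of length $\beta^6$. At time $t_j+(1+2\delta)q\beta^6$ the sites below the $q$-th stretch are solid and, inductively, so is the site preceding it. Rule (S1) then advances along the stretch. By (G2), it is interrupted during at most $k$ intervals of length $\beta^3$. By (G1), it ends within time $(1+\delta)\beta^6+C\beta^3\le(1+2\delta)\beta^6$. This proves the claim.

Hence the solid part of the vertical half-axis grows at speed at least $(1-4\delta)v_i$, after a delay $o(\theta)$. The same holds in the other three directions. By (S3), the resulting cross fills its hull in time $C\beta^4v_i\theta=o(\theta)$.
\end{proof}

\begin{proposition}
\label{lower}
Fix $i$, $0\le s<t$ and $0<b<t-s$. There is a $(\nu_ib,w_ib)$-family $\mc G$, built from the rings in $[s\theta,t\theta]$ and independent randomness, with the following property. W.h.p., every square of $\mc G$ in $\frac12\Lambda$ whose neighbourhood of macroscopic radius one is ready for level $i$ at time $s\theta$ is $i$-solid at time $t\theta$.
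\end{proposition}

\begin{proof}
Choose $\kappa<1$ with $t'=s+b/\kappa<t$, and $\delta$ with $1-4\delta>\kappa$. Let $T_1=\beta^2/\eps$. Divide space-time after $s\theta$ into disjoint blocks. In space, a block is a square $B$ of large side $R$ with a margin of width $R_1+2$. In time, it is an interval of length $\beta^3$ followed by one of length $T_1$.

Call a block \emph{fertile} if the two-state $B$-process of level $i$, started from $\varnothing$ at the beginning of the second interval, fills $B$ during it. For $i=2$, require also that the block have no rare down-ring in the first interval and no very rare down-ring of level $1$ in the second. These extra conditions are independent of the first one, and have probability $1-o(1)$.

The holding rate at $\varnothing$ is $o(1/T_1)$. By Lemma \ref{rate}(b) applied to the first excursion, a block is fertile with probability at least $\kappa I_i$ times its volume, if $R$ is large. The blocks are independent. So we may construct a Poisson process of intensity $\kappa I_i$ on $\bb R^2\times[s\theta,t'\theta]$ all of whose points lie in fertile blocks.

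Consider a fertile block in a ready region. By Assertion \ref{pers}, $\phi\ge i-1$ on $B$ and its boundary throughout the second interval. So $\phi$ dominates the $B$-process, and the centre of $B$ becomes $i$-solid. Attach to each Poisson point $(x,s')$ the square of half-side $\kappa v_i(t'\theta-s')$. These squares form a $(\nu_ib,w_ib)$-family, and Lemma \ref{slow} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{mt1} and \ref{mt2}}
\label{end}

Lengths are now macroscopic. We first show that the transitions do not occur too early.

\begin{lemma}
\label{early}
If $(a,b)$ satisfies {\rm(A)} or {\rm(B)}, $0<t_1<a$ and $0<t_2<a+b$, then $\bb P[\phi_{t_i\theta}(0)\ge i]\to0$ for $i=1,2$.
\end{lemma}

\begin{proof}
Take $Z$ from Proposition \ref{two}, and $\mc E$, $\mc F_1$, $\mc F_2$ from Proposition \ref{upper}. A \emph{window} is a translate of $[-3Z,3Z]^2$ by a point of $Z\bb Z^2$.

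If $[\mc F_1]$ contains a rectangle of diameter at least $Z$, then by \eqref{AL} the same is true of the family restricted to some window. Suppose that it does not, but that $[\mc F_2]$ does. Then $\mc F_2$ spans a rectangle with diameter in $[Z,2Z]$. The rectangles of $[\mc F_1]$ which meet it lie within distance $Z$ of it, and each is spanned by the squares it contains. So, in both cases, the event of Proposition \ref{two} occurs in some window.

There are $e^{(2K+o(1))/p}$ windows, and $p^{-O(1)}$ possibilities for the part of $\mc E$ in a window. By Proposition \ref{two}, w.h.p. all rectangles of $[\mc F_1]$ and $[\mc F_2]$ have diameter less than $Z$. Their traces on $[-1,1]^2$ are then determined by the central window, which w.h.p. contains no centre of $\mc E$. So the area of these traces tends to $0$ in probability, and with it the fraction of sites of $[-1,1]^2$ which are old at time $t_i\theta$.

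By Assertion \ref{small}, a young site has a very rare up-ring within lattice distance $R_0$ and time $T_0$. This has probability $o(1)$. The lemma follows from the translation invariance of the process on $\bb Z^2$.
\end{proof}

For $\eta>0$, let $\Lambda_\eta$ be the centred square of side $e^{(K-\eta)/p}$, rounded to a union of squares of the grid of mesh $p^{-2}$.

\begin{asser}
\label{spread}
Let $\mc G$ be a $(\mu,L)$-family. W.h.p. the following hold in any ready region of $\frac12\Lambda$. If the squares of a subfamily $\mc F\subset\mc G$ of diameter $O(p^{-2})$ are solid, then $[\mc F]$ is solid after a further time $\beta^Ce^{-K/p}\theta$. This remains true if one more solid square is added to $\mc F$. If $2\Lambda_\eta$ is ready, all squares of $\mc G$ in it are solid, and one grid square of $\Lambda_\eta$ is solid, then $\Lambda_\eta$ is solid after a further time $o(\theta)$.
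\end{asser}

\begin{proof}
W.h.p. every grid square contains at most $p^{-6}$ centres. By (S3), each merger takes time at most $\beta^Cv_1\theta$. This proves the first claims.

Given a grid square, consider the squares of $\mc G$ centred in its horizontal band. By \eqref{cov} and \eqref{gb}, their projections cover its horizontal side with probability at least $1-e^{-c/p^2}$. So w.h.p. this holds for all grid squares and both axes. A solid grid square then makes its four neighbours solid within time $\beta^Ce^{-K/p}\theta$. At most $e^{(K-\eta)/p}$ such steps are needed.
\end{proof}

The square $\Lambda_\eta$ contains $e^{(2K-2\eta-o(1))/p}$ grid squares which are far apart. Consider an event depending on Poisson families near one grid square, with probability at least $e^{-(J+o(1))/p}$. By independence,
\begin{equation}
\label{some}
\text{if $J<2K$ and $\eta$ is small, w.h.p. it occurs at some grid square of $\Lambda_\eta$.}
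\end{equation}

\begin{lemma}
\label{late}
For every $\ell$, $\eta>0$ and $t>1$, w.h.p. $\Lambda_\eta$ is $1$-solid at time $t\theta$. For $t>1+r$, w.h.p. the origin is $2$-solid at time $t\theta$.
\end{lemma}

\begin{proof}
It is enough to consider small $\eta$. Take $1<b<t'<t$, and apply Proposition \ref{lower} at level $1$ on $[0,t']$. By Lemma \ref{grow} with $y=0$, $y'=\infty$, and by \eqref{some} with $J=2K/b^3$, some grid square is covered by the closure of the nearby squares. Assertion \ref{spread} gives the first claim.

For the second claim, take $s>1$ and $b>r$ with $s+b<t'<t$. By the first claim, $\Lambda_{\eta/2}$ is ready for level $2$ at time $s\theta$. Repeat the argument at level $2$ on $[s,t']$, with $J=2K(r/b)^3$.
\end{proof}

The next lemma exhibits the mechanism which breaks the addition rule.

\begin{lemma}
\label{inherit}
There is an absolute constant $r_0>0$ such that, if $r\le r_0$ and $t>1+4\rho$, then w.h.p. the origin is $2$-solid at time $t\theta$.
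\end{lemma}

\begin{proof}
Let $a=1-\sqrt r$ and $y=\frac12\log(1/r)$. Take $s>1$ with $s+4\rho<t'<t$. Apply Proposition \ref{lower} three times:
\begin{itemize}
\item at level $1$ on $[0,a+\sqrt r/8]$, with $b=a$;
\item at level $2$ on $[a+\sqrt r/4,1]$, with $b=\sqrt r/2$;
\item at level $2$ on $[s,t']$, with $b=4\rho$.
\end{itemize}
The intervals are disjoint, so the three families are independent.

Consider, at a grid square with corner taken as origin, the following events of Lemma \ref{grow}. The first family fills $[-3,y+3]^2$. The second fills $[0,y]^2$. The third extends $[0,y]^2$ to the whole grid square. The third family has $\mu L=16$ and $1/L\le e^{N\ell}\le r^{-3/2}$. By \eqref{gb}, the three events occur together with probability at least $e^{-(J+o(1))/p}$, where
\begin{align*}
J\;&=\;\frac2{a^3}\int_0^{a^2(y+6)}g\;+\;16Kr^{3/2}\;+\;\frac1{8L}\int_{16y}^\infty g\\
&\le\;a^{-3}\big(2K-4e^{-3}r^{1/4}\big)+16Kr^{3/2}+Cr^{-3/2}r^{8/3}
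\;\le\;2K-c\,r^{1/4}+C\sqrt r\;.
\end{align*}
The constants are absolute, so $J<2K$ for $r\le r_0$. By \eqref{some}, the events occur at some grid square of $\Lambda_\eta$.

There, by Assertion \ref{spread}, $[-3,y+3]^2$ is $1$-solid at time $(a+\sqrt r/4)\theta$. Hence the relevant squares of the second family are $2$-solid at time $\theta$, and $[0,y]^2$ is $2$-solid at time $s\theta$. By Lemma \ref{late}, $\Lambda_{\eta/2}$ is then ready for level $2$. The third family and Assertion \ref{spread} make $\Lambda_\eta$ $2$-solid before time $t\theta$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{mt1} and \ref{mt2}]
For fixed $t$, w.h.p. $(0,t\theta)$ is quiet. By Assertion \ref{pers} and Lemma \ref{late}, w.h.p. $\sigma_{t\theta}(0)\ge0$ if $t>1$, and $\sigma_{t\theta}(0)=1$ if $t>1+r$.

If $\ell\le0$, apply Lemma \ref{early} in case (A) with $a$ close to $1$. W.h.p. $\sigma_{t\theta}(0)=-1$ if $t<1$, and $\sigma_{t\theta}(0)\le0$ if $t<1+r$. This proves Theorem \ref{mt1}.

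If $\ell\ge0$, apply Lemma \ref{early} in case (B). With $b$ small, it gives $\sigma_{t\theta}(0)=-1$ for $t<1$. With $b=c_0\rho$, it gives $\sigma_{t\theta}(0)\le0$ for $t<1+c_0\rho/2$. If $r\le r_0$, Lemma \ref{inherit} gives $\sigma_{t\theta}(0)=1$ for $t>1+4\rho$. If $r>r_0$, then $r\le r_0^{-1/2}\rho$, because $\rho\ge r^{3/2}$. So Theorem \ref{mt2} holds with $C_0=\max\{2/c_0,\,4,\,r_0^{-1/2}\}$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rm}]
If the process starts from $\bf 0$, then $\frac12\Lambda$ is $1$-solid at time $0$. So w.h.p. $\sigma_{t\theta}(0)\ge0$, and the proof of Lemma \ref{late}, with $s=0$, gives $\sigma_{t\theta}(0)=1$ for $t>r$.

Let $t<b<r$. The proof of Proposition \ref{upper}, keeping all points of $\Pi_2$, places the old sites of level $2$ in the closure of $\mc E$ and of a $(\nu_2b,w_2b)$-family. A dilation of the plane turns the latter into an $(a,a)$-family with $a=b/r<1$. This is the law of the Poisson part of $\mc F_1$ in case (A). Hence the proof of Lemma \ref{early} applies, and w.h.p. $\sigma_{t\theta}(0)\le0$.
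\end{proof}

\end{document}
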